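\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\CIc}{C^\infty_{\rm c}}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmp}{Theorem 1$'$}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title{Non-concentration on a hyperbolic orbit by iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Burq--Zworski lower bound for the mass of eigenfunctions away from a hyperbolic closed orbit, in every dimension and with transversal reflections allowed. The symbol calculus and Egorov's theorem are used only for fixed symbols and fixed times.
\end{abstract}

\maketitle

\section{Introduction}

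The aim of this note is to show that the logarithmic limit on the concentration of eigenfunctions near a hyperbolic orbit follows from iterating two elementary inequalities.

Colin de Verdi\`ere and Parisse \cite{CP} found this phenomenon on a cylinder of constant negative curvature, where the logarithm is sharp. The general result is due to Burq and Zworski \cite[Theorem 2]{BZ}. Throughout, $n=\dim X\geq2$, and a closed orbit is \emph{hyperbolic} if its linearized Poincar\'e map has no eigenvalue of modulus one.

\begin{thm}\label{t:1}
Let $X$ be a compact Riemannian manifold with smooth, possibly empty, boundary. Let $\Gamma\subset X$ be a hyperbolic closed geodesic, which may reflect transversally at $\partial X$. There are a neighbourhood $V$ of $\Gamma$ and a constant $C$ such that every Dirichlet or Neumann eigenfunction, $-\Delta u=\lambda u$, satisfies
\begin{equation}\label{eq:main}
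\int_X|u|^2\leq C\log(2+\lambda)\int_{X\setminus V}|u|^2 .
\end{equation}
\end{thm}

The formulation in \cite{BZ} has the weight $1-\chi$, with $0\leq\chi\leq1$ supported near $\Gamma$. It follows from \eqref{eq:main} as soon as $\supp\chi\subset V$. We also prove the semiclassical version, \cite[Theorem 2$'$]{BZ}.

\begin{thmp}
Let $X$ be $\RR^n$ or a compact manifold without boundary. Let $P\in\Psi^m_h(X)$ be self-adjoint with principal symbol $p$, and let $\gamma\subset p^{-1}(0)$ be a hyperbolic closed orbit of $H_p$. There are a neighbourhood $\Omega$ of $\gamma$ and a constant $C$ with the following property. If $A\in\Psi^0_h(X)$ is microlocalized in a compact subset of $\Omega$, and $h<h_0(A)$, then for all $u$ in the domain of $P$,
\begin{equation}\label{eq:semi}
\|u\|^2\leq C\Big(\frac{\log^2(1/h)}{h^2}\|Pu\|^2+\log(1/h)\,\|(1-A)u\|^2\Big).
\end{equation}
\end{thmp}

The operators in \cite{BZ} are formally self-adjoint and elliptic for large $|\xi|$, so for small $h$ they are self-adjoint on $\{u\in L^2:Pu\in L^2\}$. We regard these two theorems as the main result of that paper. Of its other applications, the control theorem for convex obstacles was already known, and the stadium estimate has a short proof by separation of variables. Neither of them, nor the abstract control theorems of \cite{BZ}, is discussed here.

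The proof in \cite{BZ} passes through a complex absorbing potential, the quantum monodromy operator, G\'erard's analysis of a Grushin problem, propagation for logarithmic times and complex interpolation. Christianson \cite{Ch1,Ch2} treated more general orbits, including reflected ones, by means of normal forms and a two-parameter calculus. Exotic symbols are also the basis of the estimates for normally hyperbolic trapping in \cite{WZ,NZ}.

The simplest earlier argument we know is Dyatlov's \cite{Dy}; see also \cite[\S6.3]{DZ}. It stays within the standard calculus and gives a polynomial resolvent bound in a complex strip. It assumes that there is no boundary and that the incoming and outgoing sets are orientable hypersurfaces, which for a closed orbit forces $n=2$. To reach \eqref{eq:semi} one then needs the maximum principle, followed by a further argument for the power of the second logarithm \cite{BZ,DV}.

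We take from \cite{Dy} the idea of quantizing a defining function of the unstable manifold and using that its Hamilton field is transversal to the trapped set. The new step is to apply this, not to $u$, but to an explicit function close to $u$. Both logarithms then appear directly, with no complex energies and no interpolation.

The model $p=x\xi$ on $T^*\RR$ shows the whole argument. Let $T$ be the time one propagator $w\mapsto e^{-1/2}w(x/e)$ followed by a cutoff near $x=0$. Then
\[
\|hD_xTw\|\leq e^{-1}\|hD_xw\|+Ch\|w\| .
\]
After $N\approx\log(1/h)$ steps, a normalized $u$ with bounded semiclassical frequencies has become a function $v=T^Nu$ which is bounded in $H^1$. Such a function cannot concentrate at $x=0$. On the other hand, if $u$ is invariant, each step increases $\|T^ku-u\|^2$ by at most a constant times the mass of $u$ away from $0$. If that mass were $o(1/N)$, then $v$ would be close to $u$ and would concentrate.

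Products of cut-off propagators of logarithmic length are familiar from \cite{AN,DJ}. The first inequality is of Lasota--Yorke type \cite{LY}, and the second resembles the quantum union bound \cite{Ga}.

Section \ref{s:pre} lists the standard facts we use. Section \ref{s:it} contains the iteration, and Section \ref{s:app} deduces the two theorems. The Appendix extends the quantization across transversal reflections, after which they play no role in the iteration.

\section{Preliminaries}\label{s:pre}

We treat two settings together. Each has a phase space $M$, an open subset $M^\circ$ on which the usual quantization $\Op$ is available, a Hamiltonian $p$ with local flow $\Phi_t$, a hyperbolic closed orbit $\gamma\subset p^{-1}(0)$, and a unitary group $U(t)$.

\smallskip
(a) For Theorem 1$'$, $M=M^\circ=T^*X$ and $U(t)=e^{-itP/h}$.

\smallskip
(b) For Theorem \ref{t:1}, $p=|\xi|-1$, $U(t)=e^{-it(\sqrt{-\Delta}-1/h)}$, and $M^\circ=T^*X^\circ\setminus0$, where $X^\circ$ is the interior of $X$. We obtain $M$ by adding the covectors over $\partial X$ which are transversal to it, each identified with its mirror image. For small $t\neq0$ the broken geodesic flow $\Phi_t$ carries a neighbourhood of such a point into $M^\circ$. Using these maps as charts makes $M$ a manifold on which $p$ and $\Phi_t$ are smooth. The orbit $\gamma$ is a unit lift of $\Gamma$.

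\subsection{Quantization}
Symbols are independent of $h$ and may be matrix valued. Operator remainders are measured in the norm of $L^2\to L^2$. For $a,b\in\CIc(M)$ the operators $\Op(a)$ are bounded uniformly in $h$, depend linearly on $a$ modulo $\OO(h)$, and satisfy
\begin{gather}
\Op(a)\Op(b)=\Op(ab)+\OO(h),\qquad \Op(a)^*=\Op(a^*)+\OO(h),\label{eq:prod}\\
U(t)\Op(a)U(-t)=\Op(a\circ\Phi_{-t})+\OO(h).\label{eq:eg}
\end{gather}
In \eqref{eq:eg}, $t$ is fixed and $\Phi_t$ is assumed to be defined on $\supp a$. When there is no boundary these are textbook facts \cite{Zw}. For reflections see the Appendix. They imply
\begin{equation}\label{eq:norm}
\|\Op(a)\|\leq\sup|a|+o(1).
\end{equation}
Indeed, for $c>\sup|a|$ write $(c^2-a^*a)^{1/2}=c+r$ with $r\in\CIc$. Then $\Op(a)^*\Op(a)+(c+\Op(r))^*(c+\Op(r))=c^2+\OO(h)$.

The next two facts are needed only in the interior. For scalar $a,b\in\CIc(M^\circ)$,
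\begin{equation}\label{eq:comm}
\tfrac ih[\Op(a),\Op(b)]=\Op(H_ab)+\OO(h).
\end{equation}
Any sequence $u=u(h)$ which is bounded in $L^2$, with $h\to0$, has a subsequence with a \emph{defect measure} $\mu\geq0$. This means that $\langle\Op(a)u,u\rangle\to\int a\,d\mu$ for all $a\in\CIc(T^*X^\circ)$; see \cite[Chapter 5]{Zw}.

\subsection{The unstable manifold}\label{s:W}
By the implicit function theorem, $\gamma$ lies in a smooth family of hyperbolic closed orbits $\gamma_E\subset p^{-1}(E)$, for $E$ near $0$. The local unstable manifold of a hyperbolic fixed point of a smooth map is smooth, and depends smoothly on parameters \cite{Ro}. Applying this to the Poincar\'e maps, we see that the local unstable manifolds of the $\gamma_E$ fill out a smooth submanifold $W\supset\gamma$ of codimension $n-1$. It has the following properties.
\begin{itemize}
\item[(i)] For each $t\in\RR$, $\Phi_t$ maps a neighbourhood of $\gamma$ in $W$ into $W$.
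\item[(ii)] For $\rho\in\gamma$, the restriction of $dp$ to $T_\rho W$ is not zero.
\item[(iii)] The map induced by $d\Phi_t$ on $(TM/TW)|_\gamma$ tends to $0$ as $t\to+\infty$.
\end{itemize}
Property (iii) holds because the quotient is isomorphic to the stable bundle.

\section{From contraction to non-concentration}\label{s:it}

In this section we prove one statement which covers both settings. We write $\ell=\log(1/h)$, and limits are taken along a sequence $h\to0$.

\begin{thm}\label{t:2}
Let $\Omega\subset M$ be an open neighbourhood of $\gamma$. Let $u=u(h)$, with $\|u\|=1$, have defect measure $\mu$. Assume that
\begin{align}
\|U(t)u-u\|&=o(\ell^{-1})&&\text{for every }t\in\RR,\label{eq:H1}\\
\|\Op(b)u\|&=o(\ell^{-1/2})&&\text{for every }b\in\CIc(\Omega\setminus\gamma).\label{eq:H2}
\end{align}
Then $\mu(\Omega\cap M^\circ)=0$.
\end{thm}

We first find a substitute for the function $\xi$ of the model. It is vector valued, so no assumption on the dimension or on orientability is needed.

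\begin{lem}\label{l:dyn}
There are $\tau>0$, $\phi\in\CIc(\Omega;\RR^K)$, $b\in\CIc(\Omega\setminus\gamma;[0,1])$ and a $K\times K$ matrix $L\in\CIc(M)$ such that $\Phi_\tau$ is defined on $\supp\phi$ and
\begin{equation}\label{eq:dyn}
(1-b^2)\,\phi=L\,(\phi\circ\Phi_{-\tau}),\qquad |L|\leq\tfrac13 .
\end{equation}
Moreover, at each $\rho\in\gamma\cap M^\circ$ one of the fields $H_{\phi_j}$ is not tangent to $\gamma$.
\end{lem}

\begin{proof}
Cut off local defining functions of $W$ and take a finite cover of $\gamma$. This gives $\phi=(\phi_1,\dots,\phi_K)$ which vanishes on $W$ near $\gamma$ and has $\ker d\phi=TW$ on $\gamma$. If $d\phi_j(\rho)\neq0$, then by (ii) it is not a multiple of $dp(\rho)$. Hence $H_{\phi_j}(\rho)$ is not a multiple of $H_p(\rho)$, which is the last assertion.

Since $|d\phi(\cdot)|$ is a norm on $(TM/TW)|_\gamma$, by (iii) we can fix $\tau$ so that $\tilde\phi=\phi\circ\Phi_{-\tau}$ satisfies
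\[
|d\phi(\zeta)|\leq\tfrac14|d\tilde\phi(\zeta)|,\qquad\zeta\in TM|_\gamma .
\]
Without changing $\phi$ near $\gamma$, we cut it off so that its support lies in $\Omega$ and in the domain of $\Phi_\tau$.

Fix $\rho\in\gamma$, and let $\Pi$ be the orthogonal projection of $\RR^K$ onto the range of $d\tilde\phi(\rho)$, which has dimension $n-1$. The map $\Pi\tilde\phi$ is a submersion at $\rho$, and by (i) it vanishes on $W$. It is therefore a local defining map of $W$. Taylor's formula gives $\phi=L_\rho\tilde\phi$ near $\rho$, with a smooth matrix $L_\rho=L_\rho\Pi$. Differentiating at $\rho$ shows that $|L_\rho(\rho)|\leq\frac14$. A partition of unity now gives $\phi=L_0\tilde\phi$ with $|L_0|\leq\frac13$ on a neighbourhood $\Omega_0$ of $\gamma$.

Take $\beta\in\CIc(\Omega_0;[0,1])$ equal to $1$ near $\gamma$. Take $b\in\CIc(\Omega\setminus\gamma;[0,1])$ equal to $1$ on $\supp\phi\cap\supp(1-\beta)$. Then \eqref{eq:dyn} holds with $L=(1-b^2)\beta L_0$.
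\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
With the notation of the lemma, put
\[
F=\Op(\phi),\quad B=\Op(b),\quad T=(1-B^*B)U(\tau),\quad N=\lceil\ell\rceil,\quad v=T^Nu .
\]
By \eqref{eq:norm}, for small $h$ we have $\|\Op(L)\|\leq e^{-1}$ and $\|B\|^2\leq\frac32$. In particular $\|T\|\leq1$.

\smallskip
\emph{Step 1: $\|Fv\|=\OO(h)$.} By \eqref{eq:prod}, \eqref{eq:dyn} and \eqref{eq:eg},
\[
FT=\Op(L)\Op(\phi\circ\Phi_{-\tau})U(\tau)+\OO(h)=\Op(L)U(\tau)F+\OO(h).
\]
Multiplying on the right by $T^k$ gives $\|FT^{k+1}\|\leq e^{-1}\|FT^k\|+Ch$, with $C$ independent of $k$. Hence $\|FT^N\|\leq e^{-N}\|F\|+2Ch=\OO(h)$.

\smallskip
\emph{Step 2: $\|v-u\|\to0$.} For any $w\in L^2$,
\begin{align*}
\|(1-B^*B)w-u\|^2&=\|w-u\|^2-2\|Bw\|^2+2\Re\langle Bu,Bw\rangle+\|B^*Bw\|^2\\
&\leq\|w-u\|^2-\tfrac12\|Bw\|^2+2\|Bu\|\,\|Bw\|\\
&\leq\|w-u\|^2+2\|Bu\|^2 .
\end{align*}
Let $d_k=\|T^ku-u\|$ and $\alpha=\|U(\tau)u-u\|$. Both are at most $2$. Taking $w=U(\tau)T^ku$, we get
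\[
d_{k+1}^2\leq(d_k+\alpha)^2+2\|Bu\|^2\leq d_k^2+6\alpha+2\|Bu\|^2 .
\]
Thus $d_N^2\leq N(6\alpha+2\|Bu\|^2)$, which tends to $0$ by \eqref{eq:H1} and \eqref{eq:H2}. In particular $\mu$ is also the defect measure of $v$.

\smallskip
\emph{Step 3: the commutator.} By \eqref{eq:H2}, the restriction of $\mu$ to $\Omega\cap M^\circ$ is carried by $\gamma$. Fix $\rho\in\gamma\cap M^\circ$, and choose $j$ with $H_{\phi_j}(\rho)$ not tangent to $\gamma$. Near $\rho$ there is a real function vanishing on $\gamma$ whose derivative along $H_{\phi_j}$ is positive. Multiplying it by a nonnegative cutoff gives $\psi\in\CIc(\Omega\cap M^\circ)$ with
\[
\psi|_\gamma=0,\qquad (H_{\phi_j}\psi)|_\gamma\geq0,\qquad H_{\phi_j}\psi(\rho)>0 .
\]
Let $G=\Op(\theta\phi_j)$, where $\theta\in\CIc(M^\circ)$ is real and equal to $1$ near $\supp\psi$, and let $S=\Op(\psi)$. By Step 1 and \eqref{eq:prod}, $Gv$ and $G^*v$ are $\OO(h)$. Since $\int\psi^2d\mu=0$, both $Sv$ and $S^*v$ tend to $0$. So \eqref{eq:comm} gives
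\[
\int H_{\phi_j}\psi\,d\mu=\lim\frac ih\big(\langle Sv,G^*v\rangle-\langle Gv,S^*v\rangle\big)=0 .
\]
Hence $\rho\notin\supp\mu$. As $\rho$ was arbitrary, the theorem follows.
\end{proof}

\section{Applications}\label{s:app}

We now check that a failure of either theorem of the introduction would produce a sequence satisfying \eqref{eq:H1} and \eqref{eq:H2}.

\subsection{Semiclassical operators}

\begin{proof}[Proof of Theorem 1$'$]
Choose $a_i\in\CIc(T^*X)$ equal to $1$ near $\gamma$, with supports shrinking to $\gamma$ as $i\to\infty$. Suppose that the theorem is false. Then for each $j$ there is an $A_j$, microlocalized in an open set where $a_1=\dots=a_j=1$, for which \eqref{eq:semi} with $C=j$ fails for arbitrarily small $h$. Pick such an $h=h_j<1/j$, so small that $\|(1-\Op(a_i))A_j\|\leq h$ for all $i\leq j$. Pick a normalized $u=u_j$ violating \eqref{eq:semi}. Along this sequence
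\[
\|Pu\|=o(h/\ell),\qquad\|(1-\Op(a_i))u\|=o(\ell^{-1/2})\quad\text{for each }i .
\]
The first bound gives \eqref{eq:H1}, because $\|U(t)u-u\|\leq|t|\,\|Pu\|/h$. The second gives \eqref{eq:H2} with $\Omega=T^*X$, because $\Op(b)\Op(a_i)=\OO(h)$ for large $i$. It also shows that a defect measure of a subsequence has $\int a_1\,d\mu=1$. This contradicts Theorem \ref{t:2}.
\end{proof}

\subsection{Eigenfunctions of the Laplacian}

\begin{proof}[Proof of Theorem \ref{t:1}]
It suffices to consider real eigenfunctions. If the theorem is false, then for each $j$ inequality \eqref{eq:main} fails with $C=j$ and $V$ the $1/j$-neighbourhood of $\Gamma$. Let $u=u_j$ be a normalized eigenfunction violating it. The eigenvalues tend to infinity. Otherwise a subsequence would lie in a finite dimensional space and would converge to a normalized function supported in the null set $\Gamma$. With $h=\lambda^{-1/2}$ we then have $U(t)u=u$, $\|h\nabla u\|=1$, and
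\begin{equation}\label{eq:out}
\|u\|_{L^2(X\setminus V)}=o(\ell^{-1/2})\quad\text{for every neighbourhood $V$ of $\Gamma$.}
\end{equation}
Passing to a subsequence, we may assume that $u$ has a defect measure $\mu$ on $T^*X^\circ$, and that $u^2\,d\mathrm{vol}$ converges weakly to a probability measure $\sigma$ on $X$. By \eqref{eq:out}, $\sigma$ is carried by $\Gamma$.

\smallskip
\emph{There is no mass in the interior.} Let $\gamma'$ be the time reversal of $\gamma$. It is also hyperbolic, and it is either equal to $\gamma$ or disjoint from it. We claim that
\begin{equation}\label{eq:off}
\|\Op(b)u\|=o(\ell^{-1/2}),\qquad b\in\CIc(M\setminus(\gamma\cup\gamma')).
\end{equation}
By a partition of unity we may take $b$ supported close to one point $\rho\notin\gamma\cup\gamma'$. There is a small $t$ for which $\Phi_t(\rho)=(x,\xi)$ lies in $M^\circ$ and either $|\xi|\neq1$ or $x\notin\Gamma$. Indeed, $\Gamma$ is a finite union of geodesic segments, so a geodesic arc contained in $\Gamma$ is tangent to one of them, and its unit lift lies in $\gamma\cup\gamma'$. By \eqref{eq:eg},
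\[
\|\Op(b)u\|=\|\Op(b\circ\Phi_{-t})u\|+\OO(h).
\]
If $|\xi|\neq1$, the right hand side is $\OO(h)$ by the ellipticity of $-h^2\Delta-1$. If $x\notin\Gamma$, it is $o(\ell^{-1/2})$ by \eqref{eq:out}. This proves \eqref{eq:off}.

By ellipticity and \eqref{eq:off}, $\mu$ is carried by $\gamma\cup\gamma'$. Theorem \ref{t:2} applies to each of these orbits, with the other removed from $\Omega$ if they differ. Hence $\mu=0$. Since $\|h\nabla u\|=1$, no mass escapes to $|\xi|=\infty$, and so $u\to0$ in $L^2_{\rm loc}(X^\circ)$. Thus $\sigma$ is carried by the finite set $\Gamma\cap\partial X$. If that set is empty, we have a contradiction already.

\smallskip
\emph{There is no mass at the reflection points.} For $f\in C^\infty(X)$ and either boundary condition, Green's formula gives
\begin{equation}\label{eq:equi}
\int_Xf\,(|h\nabla u|^2-u^2)=-h^2\int_Xu\,\langle\nabla f,\nabla u\rangle=\OO(h).
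\end{equation}
So $|h\nabla u|^2\,d\mathrm{vol}$ also converges to $\sigma$. At each point of $\Gamma\cap\partial X$ take coordinates centred there with $\partial X=\{x_n=0\}$. Let $Z$ be a vector field tangent to $\partial X$ and equal to $\sum x_i\partial_{x_i}$ near each of these points. Then $\nabla Z=\mathrm{Id}$ on $\supp\sigma$, and $(Zu)\,\partial_\nu u=0$ on $\partial X$. Multiplying the equation by $Zu$ and integrating by parts, we obtain Rellich's identity
\[
h^2\int_X\langle\nabla_{\nabla u}Z,\nabla u\rangle=\frac12\int_X(\operatorname{div}Z)\,(|h\nabla u|^2-u^2).
\]
The left hand side tends to $\sigma(X)=1$, while the right hand side is $\OO(h)$ by \eqref{eq:equi}. This contradiction completes the proof.
\end{proof}

\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}
\renewcommand{\thesection}{\Alph{section}}

Here we define $\Op$ on $\CIc(M)$ in setting (b) and verify \eqref{eq:prod} and \eqref{eq:eg}. For $a\in\CIc(M^\circ)$ we keep the usual quantization, with kernels compactly supported in $X^\circ\times X^\circ$.

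We quote the law of transversal reflection for a fixed time, which has nothing to do with closed orbits or hyperbolicity; see \cite{Cha,GM} and \cite[Chapter 3]{SV}.

\smallskip
\emph{Let $Q$ be a classical pseudodifferential operator of order zero, compactly supported in $X^\circ$. Suppose that $\Phi_t$ is defined on $\WF(Q)$ and maps it into $M^\circ$. Then, for Dirichlet or Neumann conditions, $e^{-it\sqrt{-\Delta}}Q$ is the sum of an operator with smooth kernel and a Fourier integral operator of order zero associated with the graph of $\Phi_t$.}
\smallskip

As $U(t)$ is unitary, Egorov's theorem now gives
\begin{equation}\label{eq:int}
U(t)\Op(a)U(-t)=\Op(a\circ\Phi_{-t})+\OO(h)
\end{equation}
whenever both $\supp a$ and $\Phi_t(\supp a)$ lie in $M^\circ$. The error is $\OO(h)$ because the operators $h^{-1}\Op(a)$ form a bounded family of order one in the non-semiclassical calculus, so their remainders form a bounded family of order zero. This form of Egorov's theorem is standard in quantum ergodicity \cite{ZZ}.

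Call $t$ \emph{admissible} for $a\in\CIc(M)$ if $\Phi_t$ is defined on $\supp a$ and maps it into $M^\circ$. In that case put
\[
\Op_t(a)=U(-t)\Op(a\circ\Phi_{-t})U(t).
\]
By \eqref{eq:int}, this is independent of the admissible $t$ modulo $\OO(h)$.

Any two points of $M$ are both moved into $M^\circ$ by all small $t\neq0$. By compactness, given $a,b\in\CIc(M)$, a sufficiently fine partition of unity splits them into finitely many pieces $a_i$, $b_k$ such that each pair $(a_i,b_k)$ has a common admissible time. Define
\[
\Op(a)=\sum_i\Op_{t_i}(a_i),\qquad t_i\text{ admissible for }a_i .
\]
Passing to the product of two partitions shows that, modulo $\OO(h)$, this is independent of all choices, is linear in $a$, and agrees with the usual quantization on $\CIc(M^\circ)$.

It remains to check \eqref{eq:prod} and \eqref{eq:eg} on the pieces. For a common admissible $t$, the interior calculus gives
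\[
\Op_t(a_i)\Op_t(b_k)=\Op_t(a_ib_k)+\OO(h),\qquad\Op_t(a_i)^*=\Op_t(a_i^*)+\OO(h).
\]
If $\Phi_s$ is defined on $\supp a_i$, then $t-s$ is admissible for $a_i\circ\Phi_{-s}$, and by definition
\[
U(s)\Op_t(a_i)U(-s)=\Op_{t-s}(a_i\circ\Phi_{-s}).
\]
Summing over the pieces gives \eqref{eq:prod} and \eqref{eq:eg}. \qed

\end{document}
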